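\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}{Model}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\amax}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the instability of learning algorithms in infinite state spaces:\\ an exact criterion without locality}
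\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ayesta, Foss, Jonckheere and Puricelli proved that, in a family of two-queue Markov Decision Processes, every Local Learning Process is transient when its action probabilities at unvisited states lie in a certain interval. We remove the locality assumption and a technical drift inequality, and we replace their sufficient condition by an exact one. The agent may use the whole history in any way. Only its action probabilities at first visits are prescribed. Apart from one degenerate configuration of boundary drifts, we determine when a stable agent exists, including at the critical values. When the instability condition holds strictly, the number of jobs grows linearly almost surely under every agent. This covers Q-learning with nonlocal costs and decreasing step sizes, for which only simulations were available. In the server allocation example we also prove that Q-learning is transient on the whole range of service rates in which transience is possible.
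\end{abstract}

\section{Introduction}

Q-learning is one of the basic algorithms of Reinforcement Learning, and its convergence on finite Markov Decision Processes (MDPs) is classical \cite{WD,Tsi}. The proofs require every state to be visited infinitely often. In a queueing system controlled online the state space is infinite, and whether states are revisited depends on the decisions of the agent itself.

Positive results in this setting usually give the agent some help. The algorithms of \cite{DG,LXM} are supplied with a stable policy, and that of \cite{SXX} has access to a simulator. Without such help, divergence of deep learning agents was observed experimentally in \cite{Pav}.

The closest work to ours is that of Ayesta, Foss, Jonckheere and Puricelli \cite{AFJP}. They introduced Local Learning Processes (LLPs), a space-invariant class of tabular algorithms, and studied them on two queues with two actions, ``red'' and ``green''. Their main theorem says that every LLP is transient when the probability $q$ of red at an unvisited state lies in an explicit interval. This interval is nonempty only under an additional inequality between the drifts. Their proof uses identically distributed renewal cycles, so it excludes decreasing step sizes and queue-length costs, although their simulations suggest instability in those cases too. They prove no converse.

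This paper has three aims:
\begin{enumerate}
\item to prove instability for all algorithms with given first-visit probabilities, local or not;
\item to find exactly which first-visit probabilities force instability;
\item to settle the behavior of Q-learning itself in the server allocation example.
\end{enumerate}

Our main tool for the first aim is a control problem on the grid $\Z^2$: how rarely, and how often, can an agent play red if it must randomize at first visits? We show that a previously explored region has bounded value in this problem when the agent stands at its front. The relative value function of dynamic programming \cite{Put} then yields submartingales, which replace the renewal cycles. For the converse, the difficulty is that randomization near an axis may push the process away along that axis. We show that rare stretches of favorable first actions block this escape.

The processes involved are self-interacting random walks. Walks that behave differently at first visits were introduced in \cite{BW} and generalized in \cite{MPRV}. Competing drifts at new and old sites appear in \cite{Hol}, and adapted choices between jump laws in \cite{PPS}. From \cite{AFJP} we take the model, the comparison with a free process, the escape through an unexplored cone, and the idea of counting new states. The decomposition at record levels follows \cite{SZ}, and the drift arguments follow \cite{FMM,Haj}. Blocking by rare stretches is familiar from walks in a one-dimensional random environment \cite{Sol}.

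Section~\ref{sec:setting} describes the agents and the model, and Section~\ref{sec:free} treats the free process. Section~\ref{sec:main} states the main result, Theorem~\ref{thm:main}, and outlines its proof. Section~\ref{sec:num} evaluates it on the examples, and Section~\ref{sec:concl} lists what remains open. All proofs are completed in the Appendix.

\section{Main setting}\label{sec:setting}

\subsection{Learners}

Consider a state space $\mathcal S\subset\Z^2$, the actions $\{r,g\}$, and transition probabilities $p(y\mid x,a)$. We write $|\cdot|$ for the $\ell_1$ norm and $\|\cdot\|$ for the Euclidean norm. Given a path, let $\Gamma_n=\{X_0,\dots,X_{n-1}\}$, and call $X_n$ \emph{new} if $X_n\notin\Gamma_n$. Fix an interval $I=[q_-,q_+]\subset(0,1)$, possibly a single point.

\begin{definition}\label{def:learner}
A \emph{learner} is a process $(X_n,A_n)_{n\ge0}$ with a filtration $(\F_n)$ such that $X_0,A_0,\dots,A_{n-1},X_n$ are $\F_n$-measurable,
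$\P(X_{n+1}=y\mid\F_n,A_n)=p(y\mid X_n,A_n)$, and
\begin{equation}\label{eq:first}
\P(A_n=r\mid \F_n)\in I\quad\text{whenever $X_n$ is new.}
\end{equation}
\end{definition}

These properties survive conditioning on the observed history alone. The law of a learner is therefore given by a map from finite histories to $[0,1]$, which we regard as defined for every initial state. Nothing is required at states that are not new.

An LLP in the sense of \cite{AFJP} keeps a table $\beta_n(x,a)$ whose rows are initially all equal. It draws $A_n$ from a law determined by the row of $X_n$. It then rewrites the entry $(X_n,A_n)$ as a fixed function of the rows of $X_n$ and $X_{n+1}$, the jump, and the action. The initial row selects red with some probability $q\in(0,1)$. Since the row of a new state is untouched, an LLP is a learner with $I=\{q\}$.

We use the notions of stability of \cite{AFJP}. Let $\tau_U$ be the hitting time of $U$.

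\begin{definition}
A learner is \emph{irreducible} if $\P_x(\tau_U<\infty)>0$ for all nonempty bounded $U$ and all $x\notin U$. It is \emph{stable} if $\E_x\tau_U<\infty$ for all such $U$ and $x$. It is \emph{transient} if it is irreducible and, for each bounded $U$, $\P_x(\tau_U=\infty)>0$ for some $x\notin U$.
\end{definition}

\subsection{Model 1: queueing networks}

\begin{model}\label{model1}
The state space is $\Z_+^2$ and the jumps belong to $\{\pm e_1,\pm e_2\}$. Under action $a$, the jump has law $\mu_a$ in the interior, $\mu_a'$ on the horizontal axis $\{x_1>0=x_2\}$, and $\mu_a''$ on the vertical axis $\{x_2>0=x_1\}$. The means of these laws are $d_a,d_a',d_a''$. For $\alpha\in[0,1]$ put $d_\alpha=\alpha d_r+(1-\alpha)d_g$. We assume that
\begin{align}
&\ip v{d_g},\ \ip v{d_g'},\ \ip v{d_g''}<0\quad\text{for some }v\in\R_+^2,\label{eq:G}\\
&\varrho:=\min\{\ip l{d_r},\ip l{d_g}\}>0\quad\text{for some unit vector }l,\label{eq:D}\\
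&d_\alpha\in(0,\infty)^2\quad\text{for some }\alpha,\label{eq:Q}\\
&p(x+e_i\mid x,a)>0\quad\text{for all }x,a,i.\label{eq:N}
\end{align}
\end{model}

Conditions \eqref{eq:G}--\eqref{eq:Q} hold in the model of \cite{AFJP}. Condition \eqref{eq:N} says that arrivals are always possible. It takes the place of the informal irreducibility convention of that paper (see Remark~\ref{rem:N}). By perturbing $v$, we may assume that both of its coordinates are positive.

The segment $\{d_\alpha\}$ avoids the origin and starts outside $\R^2_+$. Hence
\[
\{\alpha\in[0,1]:d_\alpha\in\R_+^2\}=[\alpha_0,\alpha_1],\qquad 0<\alpha_0<\alpha_1\le1,
\]
and exactly one coordinate of $d_{\alpha_0}$ vanishes. We number the queues so that it is the second. Then $d_{\alpha,2}$ has the sign of $\alpha-\alpha_0$, and $d_{\alpha,1}>0$ on $[\alpha_0,\alpha_1)$.

If $\alpha_1<1$, then $d_{r,1}<0$, so red pushes the process towards the vertical axis. In this case put
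\[
u=(d_{r,2},-d_{r,1}),\qquad \chi=\min\{\ip u{d_r''},\ip u{d_g''}\}.
\]
The vector $u$ has positive coordinates and $\ip u{d_r}=0$. Since $\ip u{d_{\alpha_0}}>0$, also $\ip u{d_g}>0$. The sign of $\chi$ is the usual test \cite{FMM} of whether red in the interior can move the process down along the vertical axis. Define
\[
\alpha_*=\begin{cases}\alpha_1&\text{if $\alpha_1<1$ and $\chi\le0$},\\ 1&\text{otherwise.}\end{cases}
\]

The chain that always plays green is irreducible, by \eqref{eq:N} and because $d_{g,2}<0$ and $d'_{g,1}<0$. Any learner follows any self-avoiding path of this chain with positive probability, by \eqref{eq:first}. So every learner is irreducible.

The two examples of \cite{AFJP} are the jump chains of the following systems.

\medskip\noindent\textbf{Example 1: load balancing.}
Jobs arrive at rate $\lambda$. Action $a$ routes them to Queue 1 with probability $p_a\in(0,1)$, and otherwise to Queue 2. The service rates are $\mu_1,\mu_2$ if both queues are busy, and $\widetilde\mu$ if only one is. Suppose that $\mu_1<\lambda p_r$, that $\lambda(1-p_g)<\mu_2<\lambda(1-p_r)$, and that $\widetilde\mu$ is large enough for \eqref{eq:G}. This is an instance of Model~\ref{model1} with
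\[
\alpha_0=\frac{\mu_2-\lambda(1-p_g)}{\lambda(p_g-p_r)},\qquad \alpha_*=\alpha_1=1.
\]

\noindent\textbf{Example 2: server allocation.}
Each queue receives jobs at rate $\lambda$. If both are busy, red serves Queue 1 and green serves Queue 2, at rate $\mu$. If only one is busy, it is served at rate $\widetilde\mu$. For $\lambda<\mu<2\lambda$ and $\widetilde\mu>\lambda\mu/(\mu-\lambda)$, this is an instance of Model~\ref{model1} with
\[
\alpha_0=1-\lambda/\mu,\qquad\chi<0,\qquad\alpha_*=\alpha_1=\lambda/\mu .
\]

\subsection{Online Q-learning}

As in \cite{AFJP}, performance is measured by the discounted growth of the number of jobs. For $\gamma\in(0,1)$, summation by parts gives
\begin{equation}\label{eq:J}
J_\gamma(x):=\E_x\sum_{n\ge0}\gamma^n\big(|X_{n+1}|-|X_n|\big)
=(1-\gamma)\sum_{n\ge0}\gamma^n\E_x|X_{n+1}|-|x|.
\end{equation}

By \emph{Q-learning} we mean the following algorithm, started from a constant table $Q_0$. With probability $\eps_n$ the action $A_n$ is uniform. Otherwise it is uniform among the minimizers of $Q_n(X_n,\cdot)$. The entry $(X_n,A_n)$ is then replaced by
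\[
(1-\delta_n)Q_n(X_n,A_n)+\delta_n\Big(c(X_n,A_n,X_{n+1})+\gamma_0\min_aQ_n(X_{n+1},a)\Big).
\]
This is a learner with $I=\{1/2\}$, whatever the cost $c$, the discount $\gamma_0$, and the adapted sequences $\delta_n$ and $\eps_n$.

\section{Model 2: the free process}\label{sec:free}

\begin{model}
The state space is $\Z^2$, and under action $a$ the jump has law $\mu_a$ at every state. A learner in this model is called a \emph{free learner}.
\end{model}

Let $R_n$ be the number of red actions among $A_0,\dots,A_{n-1}$. Define
\begin{equation}\label{eq:alphas}
\amin=\inf\frac{\E R_n}{n},\qquad \amax=\sup\frac{\E R_n}{n},\qquad
\V=\{d_\alpha:\amin\le\alpha\le\amax\},
\end{equation}
where the infimum and supremum are over all $n\ge1$ and all free learners. These objects depend only on $\mu_r$, $\mu_g$ and $I$. For a free learner,
\begin{equation}\label{eq:mean}
\E(X_n-X_0)=n\,d_\alpha\quad\text{with }\alpha=\E R_n/n .
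\end{equation}

A free LLP has a deterministic velocity \cite[Theorem 3.1]{AFJP}. A general learner need not have a velocity at all. However, the bounds \eqref{eq:alphas} on expectations also constrain almost every path.

\begin{theorem}\label{thm:free}
\begin{enumerate}
\item[(i)] For every free learner, almost surely all limit points of $X_n/n$ belong to $\V$.
\item[(ii)] We have $\amin\ge q_-|d_{\amin}|$ and $1-\amax\ge(1-q_+)|d_{\amax}|$. In particular $0<\amin\le\amax<1$.
\item[(iii)] Each of $\amin$ and $\amax$ is given by a finite dynamic program of horizon $n$, up to an error $O(n^{-1}\log n)$ that is uniform in $I$. Both are continuous functions of $(q_-,q_+)$.
\end{enumerate}
\end{theorem}

The proof, which specifies the dynamic program, is in Appendix~\ref{app:free}.

\section{Main result for learners}\label{sec:main}

The main result of \cite{AFJP}, their Theorem 4.1, states that an LLP is transient, with $J_\gamma$ of order $1/(1-\gamma)$, when
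\begin{equation}\label{eq:old}
1-\alpha_1<\varrho-\alpha_0\qquad\text{and}\qquad
\frac{\alpha_0}{\varrho}<q<1-\frac{1-\alpha_1}{\varrho}.
\end{equation}
The following theorem gives the exact condition for arbitrary learners.

\begin{theorem}\label{thm:main}
Consider Model~\ref{model1} and any $I=[q_-,q_+]\subset(0,1)$.
\begin{enumerate}
\item[(a)] If $\alpha_0<\amin$ and $\amax<\alpha_*$, then every learner is transient. There is $c>0$ such that, for every learner and every initial state $x$,
\[
\liminf_{n\to\infty}\frac{|X_n|}{n}\ge c\ \text{ a.s.},\qquad
c\le\liminf_{\gamma\uparrow1}(1-\gamma)J_\gamma(x)\le\limsup_{\gamma\uparrow1}(1-\gamma)J_\gamma(x)\le1.
\]
If moreover $\amax<\alpha_1$, then almost surely all limit points of $X_n/n$ belong to $\V$.
\item[(b)] If $\alpha_0\le\amin$ and $\amax\le\alpha_*$, then no learner is stable.
\item[(c)] If $\amin<\alpha_0$, or if $\amax>\alpha_*$ and $\chi\ne0$, then some learner is stable. For some $c>0$ and all $x$, it satisfies $\sup_n\E_xe^{c|X_n|}<\infty$, and hence $\sup_\gamma|J_\gamma(x)|<\infty$.
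\end{enumerate}
Thus, outside the degenerate case $\alpha_1<1$, $\chi=0$,
\[
\text{a stable learner exists}\iff[\amin,\amax]\not\subset[\alpha_0,\alpha_*].
\]
\end{theorem}

Theorem~\ref{thm:free}(ii) immediately gives a sufficient condition in terms of the drifts.

\begin{corollary}\label{cor:explicit}
The hypothesis of Theorem~\ref{thm:main}(a) holds if
\[
q_->\max_{0\le\alpha\le\alpha_0}\frac{\alpha}{|d_\alpha|}
\qquad\text{and}\qquad
1-q_+>\max_{\alpha_*\le\alpha\le1}\frac{1-\alpha}{|d_\alpha|}.
\]
\end{corollary}

Since $|d_\alpha|\ge\|d_\alpha\|\ge\varrho$, this corollary already contains the range \eqref{eq:old}.

The Markov policy that always plays red with probability $q$ is transient for every $q\in(\alpha_0,\alpha_1)$. One might expect every LLP to be transient on this whole interval. This is false in every instance of the model. Call \emph{fallback LLP} the rule that plays red with probability $q$ at new states and green at all other states. It is an LLP, since its table only records whether a state has been visited. Put $s_g=\sum_e\mu_g(e)\mu_g(-e)$, which is positive by \eqref{eq:N} and $d_{g,2}<0$.

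\begin{proposition}\label{prop:fallback}
The fallback LLP has all the properties listed in Theorem~\ref{thm:main}(c) if
\[
q\big(1-(1-q)^2s_g\big)<\alpha_0 .
\]
In particular, it is stable for all $q$ in a neighborhood of $\alpha_0$.
\end{proposition}

A particular algorithm may fail even when a stable learner exists. For Q-learning in the server allocation system we obtain the whole range of service rates.

\begin{theorem}\label{thm:Q}
Consider the system of Example 2 with any $\lambda,\mu>0$ and $\widetilde\mu>2\lambda$. Run Q-learning with a cost $c(x,a,y)$ that depends only on $|x|$ and $|y|$. Let $\eps_n$ be any function of $n$ and of the number of visits to $X_n$. Let $\delta_n$ be any function of $n$ and of the number of uses of $(X_n,A_n)$. Then the process is transient if and only if $\mu<2\lambda$. In that case, from every initial state $x$,
\[
\frac{X_n}{n}\to\frac\kappa2(1,1)\ \text{ a.s.},\qquad
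\lim_{\gamma\uparrow1}(1-\gamma)J_\gamma(x)=\kappa,\qquad
\text{where }\kappa=\frac{2\lambda-\mu}{2\lambda+\mu}.
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}, and the last two results in Appendix~\ref{app:special}.

\medskip\noindent\textbf{Main steps of the proof of Theorem~\ref{thm:main}.}
\begin{enumerate}
\item A free learner can forget its past and restart. Hence the bounds \eqref{eq:alphas} extend to stopping times. A decomposition at record levels extends them, up to an additive error, to a partly explored plane.
\item Each linear function of the state, after subtracting its least velocity on $\V$ and adding a value function, becomes a submartingale. Repeated attempts to escape then give (a).
\item A smoothed minimum of two such submartingales is a submartingale up to a convergent product. This rules out a finite mean hitting time and gives (b).
\item For (c), the learner uses a nearly extremal free rule far from the axes, and a stabilizing action at old states near them. A barrier estimate controls the total effect of first visits near the axes.
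\end{enumerate}

\section{Numerics}\label{sec:num}

The numbers in this section are evaluations of the statements above and involve no simulation. The experiments of \cite{AFJP} use Example 1 with $\lambda=1.5$, $\mu_1=0.1$, $\mu_2=0.35$, $p_r=0.45$, $p_g=0.8$ and $\widetilde\mu=10.8$. Here \eqref{eq:G} holds with $v=(1,25)$, and
\[
\alpha_0=\tfrac2{21},\qquad d_{\alpha,1}+d_{\alpha,2}=\tfrac7{13}\ \text{ for all }\alpha,\qquad s_g=\tfrac{20}{169}.
\]
The largest possible value of $\varrho$ is $\|d_r\|\approx0.382$.

\begin{center}
\begin{tabular}{lll}
\hline
Range of $q$&Conclusion&Reason\\
\hline
$q>0.249\ldots$&every LLP is transient&\cite{AFJP}, with the best $l$\\
$q>26/147\approx0.177$&every learner is transient&Corollary~\ref{cor:explicit}\\
$q\le0.105$&some LLP is stable&Proposition~\ref{prop:fallback}\\
$q>2/21\approx0.095$&the Markov policy is transient&$d_q\in(0,\infty)^2$\\
\hline
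\end{tabular}
\end{center}

In the second row, Theorem~\ref{thm:main}(a) and \eqref{eq:J} give $|X_n|/n\to7/13$ a.s.\ and $(1-\gamma)J_\gamma\to7/13$. All four versions of Q-learning simulated in \cite{AFJP} have $q=1/2$. So all four are transient with the same growth rate, as those experiments suggested.

In Example 2, the first inequality in \eqref{eq:old} requires $\mu<1.12\lambda$. Theorem~\ref{thm:Q} covers every $\mu<2\lambda$. As $\mu\uparrow2\lambda$ we have $\alpha_0\uparrow1/2$. So for $\mu$ close to $2\lambda$ and $\widetilde\mu>\lambda\mu/(\mu-\lambda)$, the fallback LLP with $q=1/2$ is stable, while Q-learning, which has the same first-visit law, is transient.

\section{Conclusion, extensions and future work}\label{sec:concl}

In Model~\ref{model1}, whether an agent can be stable is decided by two frequencies of the free process and one sign on the boundary. In the unstable region, neither nonlocal updates nor full knowledge of the model can help, unless they change the behavior at unvisited states.

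Three questions are not settled here. First, the learner built for Theorem~\ref{thm:main}(c) uses the model and is in general not an LLP. The criterion is exact for learners, but the set of $q$ for which all LLPs are unstable could be larger. Proposition~\ref{prop:fallback} limits how much larger. Second, we have no verdict when $\chi=0$, $\amin\ge\alpha_0$ and $\amax>\alpha_1$. This case does not occur in Examples 1 and 2. Third, the criterion is monotone under inclusion of the intervals $I$, but we have not proved that the unstable values of $q$ for $I=\{q\}$ form an interval.

\appendix

\section{Mathematical framework}\label{app:frame}

The letters $C$ and $c$ denote positive constants that may change from line to line. In this section they depend only on the model and on the vector $w$ introduced below.

We allow part of the space to have been explored beforehand. For $\Gamma\subset\Z^2$, a \emph{$\Gamma$-learner} is defined as in Definition~\ref{def:learner}, with $\Gamma_n=\Gamma\cup\{X_0,\dots,X_{n-1}\}$. Conditionally on $\F_n$, the future of a $\Gamma$-learner is a $\Gamma_n$-learner. Define the \emph{level} and the \emph{lag} by
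\[
S_n=\ip l{X_n},\qquad D_n=\sup_{y\in\Gamma_n\cup\{X_n\}}\ip l{y-X_n}\ge0 .
\]
We always assume $D_0<\infty$.

If a process is a free $\Gamma$-learner up to a stopping time, we may continue it with the free dynamics, playing red with probability $q_-$. In this way estimates for free learners apply to it up to that time.

\subsection{Strict submartingales}

\begin{lemma}\label{lem:level}
Let $(X_n)$ be an adapted process with unit jumps and $\E(S_{n+1}-S_n\mid\F_n)\ge\varrho$. There is $p_0>0$, depending only on $\varrho$, such that for every stopping time $\sigma$, on $\{\sigma<\infty\}$,
\begin{align}
\P(S_{\sigma+n}-S_\sigma\le t\mid\F_\sigma)&\le e^{\varrho t-\varrho^2n/2}&&(t\in\R),\label{eq:A1}\\
\P(S_{\sigma+n}\ge S_\sigma\text{ for all }n\mid\F_\sigma)&\ge p_0,\label{eq:A2}\\
\E\big(\inf\{n:S_{\sigma+n}>S_\sigma+t\}\mid\F_\sigma\big)&\le(t+1)/\varrho&&(t\ge0).\label{eq:A3}
\end{align}
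Moreover, for all $n$ and $t\ge0$,
\begin{equation}\label{eq:A4}
\P(D_n>D_0+t)\le Ce^{-\varrho t}.
\end{equation}
\end{lemma}

\begin{proof}
For $|s|\le1$, convexity gives $e^{-\varrho s}\le\cosh\varrho-s\sinh\varrho$. Also
$\cosh\varrho-\varrho\sinh\varrho\le1-\varrho^2/2\le e^{-\varrho^2/2}$.
Thus $\exp(-\varrho S_n+\varrho^2n/2)$ is a supermartingale, which gives \eqref{eq:A1}.

An increment of $S$ is at least $\varrho/2$ with conditional probability at least $\varrho/2$. By the maximal inequality, the probability of ever losing $\varrho/2$ afterwards is at most $e^{-\varrho^2/2}$. This gives \eqref{eq:A2}. Optional stopping for $S_n-\varrho n$ gives \eqref{eq:A3}. Finally, $D_n>D_0+t$ implies $S_n-S_j<-t$ for some $j<n$, so \eqref{eq:A4} follows by summing \eqref{eq:A1}.
\end{proof}

\subsection{The value of an explored set}

Fix $w\in\R^2$ and put
\[
m(w)=\min_{d\in\V}\ip wd,\qquad \Psi_n=\ip w{X_n}-m(w)n .
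\]

\begin{lemma}\label{lem:value}
For every free $\Gamma$-learner and every bounded stopping time $\tau$,
\[
\E(\Psi_\tau-\Psi_0)\ge-C(1+D_0).
\]
If $\Gamma=\emptyset$, the left side is nonnegative.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\Gamma=\emptyset$.} After conditioning on $\F_0$ we may assume $\tau\ge1$. Concatenate independent translated copies of the learner stopped at $\tau$. A state that is new for the concatenated path is new for the current copy. The concatenation is therefore a free learner. By the law of large numbers and bounded convergence, its mean displacement per step converges to $\E(X_\tau-X_0)/\E\tau$. By \eqref{eq:mean} this vector belongs to $\V$, which proves the claim.

\textbf{Step 2: general $\Gamma$.} Let $\sigma_1=\inf\{n:S_n>S_0+D_0\}$, and define
\[
\eta_j=\inf\{n>\sigma_j:S_n<S_{\sigma_j}\},\qquad
\sigma_{j+1}=\inf\{n>\eta_j:S_n>S_{\eta_j}+D_{\eta_j}\}.
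\]
Once one of these times is infinite, so are the later ones. Every state of $\Gamma_{\sigma_j}$ has level strictly below $S_{\sigma_j}$. The path therefore avoids $\Gamma_{\sigma_j}$ during $[\sigma_j,\eta_j)$, and on that interval it is a free learner with empty initial set. By Step 1, applied conditionally on $\F_{\sigma_j}$,
\[
\E(\Psi_{\eta_j\wedge\tau}-\Psi_{\sigma_j\wedge\tau})\ge0 .
\]

Since $\Psi$ has bounded increments, it remains to bound the mean time spent outside these intervals. By \eqref{eq:A3}, $\E\sigma_1\le(1+D_0)/\varrho$. On $\{\eta_j<\infty\}$ we have $D_{\eta_j}\le\eta_j-\sigma_j$. Hence \eqref{eq:A1} and \eqref{eq:A3} give, on $\{\sigma_j<\infty\}$,
\[
\E\big((\sigma_{j+1}-\eta_j)\mathbf 1_{\{\eta_j<\infty\}}\mid\F_{\sigma_j}\big)
\le\frac1\varrho\sum_{n\ge1}(n+1)e^{-\varrho^2n/2}\le C.
\]
By \eqref{eq:A2}, $\P(\sigma_j<\infty)\le(1-p_0)^{j-1}$. Summing over $j$ completes the proof.
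\end{proof}

Define $h^w(x,\Gamma)=\inf\E(\Psi_\tau-\Psi_0)$, where the infimum is over free $\Gamma$-learners started at $x$ and bounded stopping times $\tau\ge0$. Lemma~\ref{lem:value} and the choice $\tau=0$ give
\begin{equation}\label{eq:h}
-C(1+D_n)\le h^w(X_n,\Gamma_n)\le0 .
\end{equation}

\begin{proposition}\label{prop:sub}
For every free $\Gamma$-learner, $Y_n=\Psi_n+h^w(X_n,\Gamma_n)$ is a submartingale. For each $\eps>0$ there is $C_\eps$, independent of the learner and of $\Gamma$, such that
\begin{equation}\label{eq:LD}
\P\Big(\min_{j\le n}(\Psi_j-\Psi_0)\le-\eps n\Big)\le C_\eps(1+D_0)^6n^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
Given $\F_n$, one competitor in the definition of $h^w(X_n,\Gamma_n)$ takes one step with red probability $\P(A_n=r\mid\F_n)$, and then continues nearly optimally. There are finitely many successors, so its stopping time is bounded. Hence
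\[
h^w(X_n,\Gamma_n)\le\E\big(\Psi_{n+1}-\Psi_n+h^w(X_{n+1},\Gamma_{n+1})\mid\F_n\big),
\]
which is the submartingale property.

Let $M$ be the martingale part of $Y$, with $M_0=0$. By \eqref{eq:h},
$\Psi_j-\Psi_0\ge M_j-C(1+D_0)$.
By \eqref{eq:h} and \eqref{eq:A4}, each increment of $M$ has $L^6$ norm at most $C(1+D_0)$. The inequalities of Burkholder--Davis--Gundy and Minkowski give
\[
\E\max_{j\le n}|M_j|^6\le C\,\E\Big(\sum_{j<n}(M_{j+1}-M_j)^2\Big)^3\le C(1+D_0)^6n^3 .
\]
Markov's inequality now yields \eqref{eq:LD}.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{app:free}

\textbf{(i)} By \eqref{eq:LD} and the Borel--Cantelli lemma, almost surely $\liminf\ip w{X_n}/n\ge m(w)$ for all rational $w$. Since $\V$ is compact and convex, all limit points of $X_n/n$ lie in $\V$. The same argument applies to free $\Gamma$-learners.

\medskip\noindent\textbf{(ii)} Erasing the loops of the path shows that $X_0,\dots,X_{n-1}$ include at least $|X_n-X_0|$ distinct states. With $\alpha=\E R_n/n$, \eqref{eq:first} and \eqref{eq:mean} therefore give
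\[
n\alpha\ge q_-\E|X_n-X_0|\ge nq_-|d_\alpha|.
\]
In the same way $1-\alpha\ge(1-q_+)|d_\alpha|$. Let $\alpha$ tend to $\amin$ and to $\amax$, and recall that $d_\alpha\ne0$.

\medskip\noindent\textbf{(iii)} Let $\Gamma^k=\{y:\ip ly\le k\}$. Let $u_{n,k}$ be the least value of $\E R_n$ over free $\Gamma^k$-learners started at $0$. It is computed by backward induction on the finite tree of histories, and it is continuous in $(q_-,q_+)$.

The vectors $d_r$ and $d_g$ are linearly independent. Otherwise \eqref{eq:D} would make them positive multiples of each other, contradicting $\alpha_0>0$. Choose $w$ with $\ip w{d_r}=1$ and $\ip w{d_g}=0$. Then $m(w)=\amin$, and Lemma~\ref{lem:value} gives $u_{n,k}\ge n\amin-C(1+k)$.

Conversely, on $\{D_t\le k\}$ the future of a free learner after time $t$ is an $(X_t+\Gamma^k)$-learner. By \eqref{eq:A4},
\[
\E(R_{t+n}-R_t)\ge u_{n,k}-Cne^{-\varrho k}.
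\]
Sum this over $t=0,n,2n,\dots$. By concatenation, the infimum in \eqref{eq:alphas} is unchanged if the horizon is restricted to multiples of $n$. We obtain
\[
-Ce^{-\varrho k}\le\amin-\frac{u_{n,k}}n\le\frac{C(1+k)}n .
\]
Take $k=\lceil\varrho^{-1}\log n\rceil$. The constants do not depend on $I$, so $\amin$ is a uniform limit of continuous functions. Counting green actions gives the same result for $\amax$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Parts (a) and (b) each split into two cases.

In \emph{Case 1} we have $\amax<\alpha_1$ for part (a), and $\amax\le\alpha_1$ for part (b). Since $\amax<1$, this includes all models with $\alpha_1=1$.

In \emph{Case 2} we have $\alpha_1<1$ and $\chi>0$. Here we replace $l$ by the unit vector in the direction of $u+\eps e_2$, with $\eps>0$ small. It has positive coordinates and positive inner product with each of $d_r,d_g,d_r'',d_g''$. Let $\varrho$ be the least of these four products. Appendix~\ref{app:frame} applies with this choice, and the level now has drift at least $\varrho$ on the vertical axis as well.

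\subsection{Transience: part (a)}

\textbf{Step 1: escape in Case 1.} Here $m(e_1),m(e_2)>0$. A coordinate cannot fall by $K$ in fewer than $K$ steps. Summing \eqref{eq:LD} over $n\ge K$, we find $K$ such that every free $\Gamma$-learner with $D_0=0$ satisfies
\begin{equation}\label{eq:escape}
\P\big(X_{n,i}>X_{0,i}-K\text{ for all $n$ and $i=1,2$}\big)\ge\tfrac12 .
\end{equation}

By \eqref{eq:D} and \eqref{eq:Q}, $l_i>0$ for some $i$. Fix a path made of $K$ jumps $e_{3-i}$ followed by $\lceil K/l_i\rceil$ jumps $e_i$. It increases both coordinates by at least $K$, and its level is largest at its endpoint.

A \emph{trial} starts at a strict record time of $|X_n|$, at a state $x$ say. Time $0$ counts as a record. No state of $x+\Z_+^2$ has been visited earlier. The trial \emph{succeeds} if the process follows the fixed path from $x$, and then stays in $x+\{1,2,\dots\}^2$ forever. After the fixed path, and until it leaves that set, the process is a free $\Gamma$-learner. Here $\Gamma$ consists of the earlier states of the fixed path, so the initial lag is zero. By \eqref{eq:N} and \eqref{eq:escape}, the conditional probability of success is bounded below by a positive constant. On success, Theorem~\ref{thm:free}(i) shows that all limit points of $X_n/n$ lie in $\V\subset(0,\infty)^2$.

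\medskip\noindent\textbf{Step 2: escape in Case 2.} Here $m:=m(e_2)>0$. Consider a $\Gamma$-learner with $D_0=0$ on the half-plane $\Z_+\times\Z$, with jump laws $\mu_a''$ on the line $\{x_1=0\}$ and $\mu_a$ elsewhere. Fix $\eps>0$. Outside an event of probability $C_\eps n^{-2}$, the following hold for all $k\le n$:
\begin{align*}
&S_k\ge S_0+\varrho k/2-\eps n,\\
&X_{n,2}\ge X_{k,2}+m(n-k)-\eps n\quad\text{if none of $X_k,\dots,X_{n-1}$ is on the line.}
\end{align*}
The first statement follows from \eqref{eq:A1}. For the second, apply \eqref{eq:LD} conditionally on $\F_k$, use $\E(1+D_k)^6\le C$ from \eqref{eq:A4}, and sum over $k$.

Take the smallest $k\le n$ such that none of $X_k,\dots,X_{n-1}$ is on the line. If $k>0$, then $X_{k,1}\le1$, and so
\[
l_2X_{k,2}\ge S_k-1\ge l_2X_{0,2}+\varrho k/2-\eps n-1 .
\]
Whether or not $k=0$, we get $X_{n,2}-X_{0,2}\ge\min(m,\varrho/2)\,n-C\eps n-C$. Choosing $\eps$ small gives
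\[
\P(X_{n,2}\le X_{0,2}+cn)\le Cn^{-2}.
\]
Hence $\liminf X_{n,2}/n\ge c$ a.s. Also, for large $K$, the second coordinate stays above $X_{0,2}-K$ with probability at least $1/2$.

In Model~\ref{model1}, a trial now starts at a strict record time of $S_n$, at a state $x$. It succeeds if the process makes $K$ jumps $e_2$ and afterwards keeps its second coordinate above $x_2$. After these $K$ jumps the lag is zero. So again the conditional probability of success is bounded below. On success, $\liminf|X_n|/n\ge c$.

\medskip\noindent\textbf{Step 3: conclusion.} By \eqref{eq:N}, arbitrarily long runs of jumps $e_1$ occur almost surely. The process is therefore unbounded, and in both cases there are infinitely many record times. The failure of a trial is observed at a finite stopping time, and we start the next trial at the following record. Almost surely some trial succeeds. This proves the almost sure assertions.

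If $U$ is bounded and both coordinates of $x$ are large, a successful first trial from $x$ avoids $U$. Hence the learner is transient. Fatou's lemma gives $\liminf\E_x|X_n|/n\ge c$, while $|X_n|\le|x|+n$. The bounds on $J_\gamma$ follow from \eqref{eq:J} and $(1-\gamma)^2\sum_n(n+1)\gamma^n=1$.\qed

\begin{remark}\label{rem:N}
To recover the conclusions of \cite[Theorem 4.1]{AFJP} in Case 1, condition \eqref{eq:N} may be replaced by irreducibility of the chain that chooses its actions uniformly. Every learner is then irreducible. From any state, follow a self-avoiding path until it first enters $(K,K)+\Z_+^2$. Then make jumps $e_i$, where $l_i>0$, until the lag is zero. All these states are new, so this has positive probability by \eqref{eq:first} and \eqref{eq:Q}. By \eqref{eq:escape}, linear growth has positive probability from every state. Thus $J_\gamma$ is of order $1/(1-\gamma)$. Transience follows from \eqref{eq:escape} at a distant initial state.
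\end{remark}

\subsection{The critical values: part (b)}

\textbf{Step 1: a smoothed minimum.} Let $\zeta$ be a random variable with mean $1$ and a smooth density supported in $[1/2,2]$. Put
\[
\phi(z)=\E\min(z_1,\zeta z_2),\qquad z\in\R^2 .
\]
This function is Lipschitz, homogeneous of degree one, smooth off the origin, and nondecreasing in each coordinate. It is positive exactly on $(0,\infty)^2$, and $\phi(z)\le\min(z_1,z_2)$. It equals $z_1$ when $z_2\ge2z_1>0$.

The Hessian of $\phi$ is $O(1/\|z\|)$. It vanishes unless $z_1/z_2\in[1/2,2]$, and there $|\phi(z)|\ge c\|z\|$. Therefore $\|\nabla^2\phi(z)\|\le C|\phi(z)|/\|z\|^2$. It follows that, for $z\in(0,\infty)^2$ and all $\Delta\in\R^2$,
\begin{equation}\label{eq:taylor}
\phi(z+\Delta)\ge\phi(z)+\ip{\nabla\phi(z)}\Delta-C\,\frac{(\phi(z)+\|\Delta\|)\|\Delta\|^2}{\|z\|^2}.
\end{equation}
For $\|\Delta\|\le\|z\|/2$ this is Taylor's formula. For larger $\Delta$ it follows from the Lipschitz property.

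\medskip\noindent\textbf{Step 2: two submartingales.} Fix $\alpha\in(\alpha_0,\alpha_1)$. Start a learner at a state $x$ within distance $1$ of $Md_\alpha$, where $M$ is large. Put $Z_{n,2}=X_{n,2}+h^{e_2}(X_n,\Gamma_n)$.

In Case 1, put $Z_{n,1}=X_{n,1}+h^{e_1}(X_n,\Gamma_n)$, and let $\tau$ be the first time a coordinate of $X_n$ vanishes. Since $m(e_1),m(e_2)\ge0$, Proposition~\ref{prop:sub} shows that both coordinates of $Z$ are submartingales up to $\tau$.

In Case 2, put $Z_{n,1}=S_n/4$, and let $\tau$ be the first time $X_{n,2}=0$. The first coordinate of $Z$ is a submartingale up to $\tau$. The second has nonnegative drift at every step taken from the interior.

In both cases $\phi(Z_\tau)\le0$ on $\{\tau<\infty\}$, and the origin cannot be reached before $\tau$. It suffices to prove $\E\tau=\infty$.

\medskip\noindent\textbf{Step 3: sampling at records.} Let $\rho_0=0$ and $\rho_{k+1}=\inf\{n>\rho_k:S_n\ge S_{\rho_k}+1\}$. Work conditionally on $\F_{\rho_k}$, on the event $\{\rho_k<\tau\}$, and write
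\[
z=Z_{\rho_k},\qquad T=\rho_{k+1}\wedge\tau-\rho_k\ge1,\qquad\Delta=Z_{\rho_k+T}-z .
\]
We have $D_{\rho_k}=0$ and $S_{\rho_k}\ge\varrho M-1+k$. By \eqref{eq:h}, $\|z\|\ge c(M+k)$ for large $M$. By \eqref{eq:A1}, $T$ has a uniformly exponential tail. During these $T$ steps the lag is at most $T$, so \eqref{eq:h} gives $\|Z_n-z\|\le CT$. Thus $\E\|\Delta\|^3\le C$, and optional stopping applies.

Suppose now that $z\in(0,\infty)^2$. We claim that
\begin{equation}\label{eq:grad}
\E\ip{\nabla\phi(z)}\Delta\ge-C(M+k)^{-2}.
\end{equation}
In Case 1 the left side is nonnegative. In Case 2 we have $\E\Delta_1\ge0$, and $\partial_2\phi(z)=0$ unless $z_2<2z_1$. If $z_2<2z_1$, then $X_{\rho_k,2}<S_{\rho_k}/2+C$. Since $S_n\le|X_n|$, it follows that
\[
X_{\rho_k,1}\ge S_{\rho_k}/2-C\ge c(M+k).
\]
So the vertical axis is reached during the $T$ steps only if $T\ge c(M+k)$. Optional stopping at the first visit to that axis gives $\E\Delta_2\ge-C\,\E\big(T\mathbf 1_{\{T\ge c(M+k)\}}\big)$. This proves \eqref{eq:grad}.

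\medskip\noindent\textbf{Step 4: conclusion.} Let $F_k=1+\max\{\phi(Z_{\rho_k\wedge\tau}),0\}$, and let $\nu$ be the first $k$ with $F_k=1$. Then $\nu\le\tau$, and $k<\nu$ implies $\rho_k<\tau$. By \eqref{eq:taylor} and \eqref{eq:grad},
\[
\E(F_{k+1}\mid\F_{\rho_k})\ge\big(1-C(M+k)^{-2}\big)F_k\quad\text{on }\{k<\nu\}.
\]
Take $M$ so large that $F_0\ge4$ and $\prod_{k\ge0}(1-C(M+k)^{-2})\ge1/2$, with all factors positive. Then $\E F_{k\wedge\nu}\ge2$ for all $k$.

On the other hand, $F_{k\wedge\nu}\le1+|x|+\tau$, because $\phi(Z_n)\le X_{n,2}$. If $\E\tau$ were finite, dominated convergence would give $\E F_{k\wedge\nu}\to1$. This is a contradiction.\qed

\subsection{A stable learner: part (c)}\label{app:stable}

\textbf{Step 1: preferred actions.} We choose actions $a,a',a''$, a vector $w\in(0,\infty)^2$, and vectors $v',v''$ with $v_1'=w_1$ and $v_2''=w_2$, such that
\begin{equation}\label{eq:signs}
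m(w),\quad\ip w{d_a},\quad\ip{v'}{d_a},\quad\ip{v''}{d_a},\quad
\ip{v'}{d'_{a'}},\quad\ip{v''}{d''_{a''}}\quad\text{are all negative.}
\end{equation}
\begin{itemize}
\item If $\amin<\alpha_0$, take $a=a'=a''=g$ and $w=(\eps,1)$ with $\eps$ small. Let $v'$ and $v''$ be positive multiples of the vector $v$ in \eqref{eq:G}.
\item Otherwise $\amax>\alpha_1$ and $\chi<0$. Take $a=a'=r$, let $a''$ attain $\chi$, and take $w=(1,\eps)$ with $\eps$ small. Let $v''$ be a positive multiple of $u+\eps e_1$. Let $v'=(1,-t)$ with $t$ large, which works because $d_{r,2}>0$ and $d'_{r,2}>0$.
\end{itemize}
The \emph{preferred action} is $a'$ on the horizontal axis, $a''$ on the vertical axis, and $a$ elsewhere.

The chain driven by the preferred actions is irreducible. In the first case it can move down in the interior and left on the horizontal axis. In the second it can move left in the interior and down on the vertical axis. Arrivals supply all the other moves needed.

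\medskip\noindent\textbf{Step 2: a Lyapunov function.} For an integer $H\ge1$, put $f(t)=-(\max\{H-t,0\})^2/(2H)$ and
\[
V(x)=\ip wx+(v_1''-w_1)f(x_1)+(v_2'-w_2)f(x_2).
\]
Let $\K=[0,H)^2$. Outside $\K$, the gradient of $V$ lies on one of the segments $[w,v']$ and $[w,v'']$. It equals $v'$ on the horizontal axis and $v''$ on the vertical axis. The error in the linear approximation of $V$ over one jump is $O(1/H)$. By \eqref{eq:signs}, we can fix $H$ and $\delta>0$ such that the preferred action gives $V$ a drift at most $-\delta$ at every state outside $\K$.

\medskip\noindent\textbf{Step 3: the learner.} Since $m(w)<0$, there are $n_0$ and a free learner with $\E\ip w{X_{n_0}-X_0}<0$. Call it the \emph{block rule}. Mixing its action probabilities slightly with $q:=q_-$, we may assume that it always gives both actions positive probability. After decreasing $\delta$, the expectation is at most $-\delta n_0$.

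Let $B=\{x\in\Z_+^2:\min(x_1,x_2)<H+n_0\}$. Attach to the states $x\in B$ independent coins $\omega_x\in\{r,g\}$, each red with probability $q$. Whenever no block is in progress, the learner acts as follows.
\begin{itemize}
\item At $x\notin B$ it runs the block rule from scratch for $n_0$ steps, with fresh randomness.
\item At $x\in B$ it takes a single step. It plays $\omega_x$ if $x$ is new, and the preferred action otherwise.
\end{itemize}
Let $\F_n$ be generated by the observed history, and let $\G_n$ be generated by $\F_n$ and all the coins. Given $\F_n$, the coins outside $\Gamma_n$ keep their original joint law. Also, a new state is new for the current block. Hence \eqref{eq:first} holds.

Call $x\in B$ \emph{bad} if $\omega_x$ is not its preferred action. Call a single step \emph{forced} if it is taken at a new bad state. Forced steps occur at distinct states.

During a block both coordinates are at least $H$, so $V(X_n)=\ip w{X_n}$. For a block started at time $t$, put
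\[
W_n=\E\big(V(X_{t+n_0})\mid\F_n\big)+\delta(t+n_0-n),\qquad t<n<t+n_0 .
\]
At all other times put $W_n=V(X_n)$. There is a constant $b$ with $|W_n-V(X_n)|\le b$ and $|W_{n+1}-W_n|\le b$. Since blocks do not use the coins,
\begin{equation}\label{eq:drift}
\E(W_{n+1}-W_n\mid\G_n)\le-\delta\quad\text{unless $X_n\in\K$ or step $n$ is forced.}
\end{equation}
Finally, $B$ is a union of two strips and $V(x)-\ip wx$ is bounded. So there is $L$ such that
\begin{equation}\label{eq:count}
\#\{x\in B:s\le V(x)\le s+t\}\le L(t+1)\qquad(s\in\R,\ t\ge0).
\end{equation}

\noindent\textbf{Step 4: a barrier.}

\begin{lemma}\label{lem:barrier}
There is a function $\pi$ with $\pi(T)\to0$ as $T\to\infty$ such that the following holds. For every bounded $(\F_n)$-stopping time $\sigma$, the conditional probability given $\F_\sigma$ that $W$ reaches $W_\sigma+T$ after $\sigma$, before $X$ visits $\K$, is at most $\pi(T)$.
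\end{lemma}

\begin{proof}
Fix an integer $t\ge1$. Consider the disjoint bands $\{x\in B:s\le V(x)<s+t\}$, for $s=W_\sigma+jt$ and $0\le j<\lfloor T/t\rfloor$. Call a band \emph{clean} if it has no bad state outside $\Gamma_\sigma$. Put $p_1=\min(q,1-q)$. Given $\F_\sigma$, the bands are clean independently, each with probability at least $p_1^{L(t+1)}$.

Now condition on $\G_\sigma$, and suppose that the band with lower level $s$ is clean. By \eqref{eq:drift} and the bound on the increments, there is $\theta>0$, depending only on $b$ and $\delta$, such that $e^{\theta W_n}$ has nonpositive drift at unforced steps outside $\K$. Stop the process when $X_n\in\K$ or $W_n\ge s+t$.

At a forced step $W_n=V(X_n)$. So before stopping, forced steps occur only at states of $B$ with $V<s$, and at most once at each. The expectation of the stopped process $e^{\theta W}$ is therefore always at most
\[
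e^{\theta s}+e^{\theta b}\sum_{x\in B,\ V(x)<s}e^{\theta V(x)}\le Ce^{\theta s},
\]
where we used \eqref{eq:count}, and $C$ does not depend on $t$. The probability of reaching $s+t$ is thus at most $Ce^{-\theta t}$. We may take
\[
\pi(T)=\inf_{t\ge1}\Big\{Ce^{-\theta t}+\big(1-p_1^{L(t+1)}\big)^{\lfloor T/t\rfloor}\Big\},
\]
which tends to zero.
\end{proof}

\noindent\textbf{Step 5: negative drift over $N$ steps.} Condition on any history up to time $k$ such that $\K$ cannot be reached from $X_k$ within $N$ steps. Put
\[
\xi_j=W_{k+j}-W_k,\qquad\Lambda=\max_{0\le i\le j\le N}(\xi_j-\xi_i).
\]
We first show that $\E\Lambda=o(N)$, uniformly over such histories.

Fix $\eps>0$. For integers $0\le i\le b/\eps$, let $\sigma_i$ be the first $j$ with $\xi_j\le-i\eps N$. Suppose that $\xi_{j'}-\xi_j\ge2\eps N$ for some $j\le j'\le N$. Take the largest $i$ with $\sigma_i\le j$. Then $\xi_j>-(i+1)\eps N$, and so $\xi_{j'}-\xi_{\sigma_i}\ge\eps N$. Lemma~\ref{lem:barrier}, applied at the times $k+(\sigma_i\wedge N)$, gives
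\[
\P(\Lambda\ge2\eps N)\le(1+b/\eps)\,\pi(\eps N)\longrightarrow0 .
\]
Since $\Lambda\le bN$, this proves $\E\Lambda=o(N)$.

Let $\Phi$ be the number of forced steps among these $N$ steps. We have $\max_j\xi_j\le\Lambda$ and $\min_j\xi_j\ge\xi_N-\Lambda$. So \eqref{eq:count} gives $\Phi\le L(2\Lambda-\xi_N+1)$. By \eqref{eq:drift},
$\E\xi_N\le-\delta N+(b+\delta)\E\Phi$.
With $L'=(b+\delta)L$, these two inequalities combine to
\[
(1+L')\,\E\xi_N\le-\delta N+L'(2\E\Lambda+1)=-\delta N+o(N).
\]
Hence there are $N$ and a finite set $U_0$ such that, for every $k$,
\begin{equation}\label{eq:foster}
\E(W_{k+N}-W_k\mid\F_k)\le-1\quad\text{on }\{X_k\notin U_0\}.
\end{equation}

\noindent\textbf{Step 6: conclusion.} The increments in \eqref{eq:foster} are bounded by $bN$. For small $\theta>0$ it follows that
\[
\E e^{\theta W_{k+N}}\le(1-\theta/2)\,\E e^{\theta W_k}+C .
\]
Since $W_n\ge c|X_n|-C$, we obtain $\sup_n\E_xe^{c|X_n|}<\infty$ for some $c>0$. By \eqref{eq:J}, $J_\gamma(x)$ is bounded in $\gamma$.

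The process $W$ is bounded below. Optional stopping in \eqref{eq:foster} shows that, after any history ending at a state $x$, the mean time to reach $U_0$ is at most $C(1+|x|)$. Fix a state $y$. At every step the preferred action has conditional probability bounded below, and the chain of preferred actions is irreducible. So after any history ending in $U_0$, the state $y$ is hit within a fixed number of steps with probability bounded below. After an unsuccessful attempt, the mean time to return to $U_0$ is bounded. Summing over a geometrically bounded number of attempts gives $\E_x\tau_{\{y\}}<\infty$. The learner is stable.\qed

\section{The fallback LLP and Q-learning}\label{app:special}

\textbf{Proof of Proposition~\ref{prop:fallback}.}
The fallback LLP plays green with conditional probability at least $1-q$ at every step. So, away from the axes,
\[
\P(X_{n+2}=X_n\mid\F_n)\ge(1-q)^2s_g .
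\]
Consider $n_0\ge2$ steps started at distance more than $n_0$ from the axes. Whatever the history, the expected number of red actions is at most
\[
2q+(n_0-2)\,q\big(1-(1-q)^2s_g\big).
\]
For some $\alpha<\alpha_0$ and large $n_0$, this is at most $\alpha n_0$. Choose $w=(\eps,1)$ with $\ip w{d_g}<0$ and $\ip w{d_\alpha}<0$. By \eqref{eq:mean}, the expected change of $\ip w{X}$ over these steps is at most $-\delta n_0$, for some $\delta>0$ independent of the history.

Now repeat Appendix~\ref{app:stable} with green as the preferred action. As the block rule use the fallback LLP itself, with the actual set of visited states and with fresh randomness. That proof uses only three properties of blocks: the drift bound just obtained, the fact that they do not use the coins $\omega_x$, and a lower bound on the probability of the preferred action. All three hold. The resulting learner has the law of the fallback LLP.\qed

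\medskip\noindent\textbf{Proof of Theorem~\ref{thm:Q}.}
If $\mu\ge2\lambda$, then $|X_n|$ stopped at the origin is a nonnegative supermartingale. It converges and has jumps $\pm1$ until it is stopped. So the origin is hit almost surely from every state, and the process is not transient. Assume from now on that $\mu<2\lambda$.

\textbf{Step 1: cut times.} Call $x_1+x_2$ the \emph{height} of $x$. Run the algorithm with the free dynamics from a state $y\in\Z_+^2$, with an arbitrary initial value of its clock. Assume that no state of height at least $|y|$ has been visited earlier.

The increments of the height are independent signs with mean $\kappa>0$, whatever the actions. We may sample them in advance. A sign $+1$ gives a jump $e_1$ or $e_2$ by a fair coin. A sign $-1$ gives $-e_1$ under red and $-e_2$ under green. Let $E$ be the event that the height never falls below $|y|$. It has positive probability, and we only follow the algorithm until $E$ fails.

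We use the classical regeneration structure of a simple random walk with positive drift (see \cite{SZ} and \cite[Appendix A]{AFJP}). Let $T_1<T_2<\cdots$ be the times at which the walk is strictly above all its earlier values and strictly below all its later ones. These times are almost surely finite, and the gaps $T_{j+1}-T_j$ are i.i.d.\ with a finite exponential moment. Put $T_0=0$. By the law of large numbers there is an almost surely finite $\Xi$, depending only on the signs, such that
\[
\sum_{j\ge0}(T_{j+1}\wedge n-T_j\wedge n)^2\le\Xi n\quad\text{for all }n .
\]

\textbf{Step 2: reflection.} Condition on a sign sequence in $E$. After time $T_j$, the algorithm reads and writes only rows of states whose height is at least that of $X_{T_j}$. At time $T_j$ these rows are untouched and their visit counts are zero.

Reflect the path after $T_j$ in the line through $X_{T_j}$ with direction $(1,1)$, and exchange the two colors. This operation preserves heights, and hence costs. It also preserves the transition rules, the decision rule and the update rule. So it preserves the conditional law of the future given the past. It changes the sign of all later increments of
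\[
G_n=(X_{n,1}-y_1)-(X_{n,2}-y_2).
\]
Thus $(G_{T_j\wedge n})_{j\ge0}$ is a martingale, with increments bounded by $T_{j+1}\wedge n-T_j\wedge n$. The Azuma--Hoeffding inequality gives
\[
\P(|G_n|>\eps n\mid\text{signs})\le2e^{-\eps^2n/(2\Xi)} .
\]
Since the height divided by $n$ tends to $\kappa$, we get $X_n/n\to\frac\kappa2(1,1)$ almost surely on $E$.

The bound above depends only on the signs. Hence there is $K$, independent of $y$ and of the clock, such that with probability at least $\P(E)/2$ the event $E$ occurs and $X_{n,i}>y_i-K$ for all $n$ and $i$.

\textbf{Step 3: trials.} In the queueing system, start a trial at a strict record time of $|X_n|$, at a state $x$. The trial succeeds if the next $2K$ jumps are arrivals leading to $y=x+(K,K)$, and the event at the end of Step 2 then occurs. On that event the process stays in the interior, so it follows the free dynamics. The conditional probability of success is bounded below, and failure is observed in finite time.

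As in the proof of Theorem~\ref{thm:main}(a), some trial succeeds almost surely, and a successful first trial from a distant state avoids any given bounded set. The process is irreducible because the green chain is. This proves transience and the limit of $X_n/n$. Bounded convergence and \eqref{eq:J} give $(1-\gamma)J_\gamma(x)\to\kappa$.\qed

\end{document}
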